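\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\Sy}{\mathcal S}
\newcommand{\W}{\mathcal W}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\pz}{\partial_z}
\newcommand{\oh}{\tfrac12}
\newcommand{\eps}{\varepsilon}
\newcommand{\dsp}{\mathfrak{sp}_{2\ell}}
\newcommand{\fs}{\mathrm f\sigma}
\newcommand{\sus}{\mathrm s\sigma}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\meno}{\medbreak\noindent}

\title[The contact subsymbol]{The contact subsymbol and the fine filtration\\ without quantization}
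\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conley and Ovsienko discovered two invariant structures on the differential
operators between tensor densities on a contact manifold: a subsymbol, and a
filtration in which the direction transverse to the contact distribution has
order three. We give short elementary proofs of their theorems. The subsymbol
is the classical subprincipal symbol, evaluated on a contact form and corrected
by a divergence. The filtration is dual to the order of vanishing along curves
tangent to the distribution. For the subsymbol of a given order we exclude only
one value of the weight. For the filtration we exclude none, which disproves a
conjecture of Conley and Ovsienko.
\end{abstract}

\maketitle

\section{Introduction}

The principal symbol of a differential operator of order $k$ is invariant under
all diffeomorphisms, while its terms of order $k-1$ in general are not. Conley
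and Ovsienko \cite{CO} proved that on a contact manifold one scalar component
of those terms can be made invariant, in exactly one way. They called it the
\emph{subsymbol}. For a second order operator on functions it is a contact
vector field. They also found an invariant filtration, the \emph{fine
filtration}, which strengthens that of the Heisenberg calculus \cite{BG}. Both
structures are described for $\bR^3$ in the survey \cite{Co}.

The proofs in \cite{CO} go through a quantization equivariant under
$\mathfrak{sp}_{2\ell+2}$, where $2\ell+1$ is the dimension. This quantization
is constructed from Verma modules and the Harish-Chandra homomorphism, and
invariance under all contact vector fields then follows from the vanishing of
certain relative cochains. The method requires the weight of the operators to
avoid an infinite set of \emph{contact resonances}. We show that none of this
apparatus is needed.

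Our first result is a direct construction of the subsymbol. A contact form
$\theta$ determines a volume form, and with it two scalars: the subprincipal
symbol evaluated at $\theta$, and the divergence of the fiber derivative of
the principal symbol at $\theta$. When $\theta$ is rescaled, these two scalars
acquire proportional error terms. The subsymbol is the combination in which the
errors cancel. For uniqueness, linear contact vector fields reduce the question
to two unknown constants, and two further vector fields force these to vanish.

Our second result is a direct construction of the fine filtration. A curve
tangent to the contact distribution which starts at the origin of a Darboux
chart leaves the contact hyperplane only at third order. The order of vanishing
along such curves therefore gives weight three to the transverse coordinate,
and the fine filtration is the dual notion for operators. It exists for every
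weight, contrary to the conjecture in \cite[\S2.4]{CO}.

Let us indicate the origin of the ingredients. It is remarked in
\cite[\S2.2]{CO} that when an operator $T$ and its adjoint act between the same
spaces, a subsymbol can be read off from $T-(-1)^kT^*$. Our construction
extends that remark to all weights. The subprincipal symbol is classical
\cite[\S18.1]{Ho}, and Khudaverdian and Voronov \cite{KV} have emphasized that
it transforms like a connection. Coordinate-free expressions for the subsymbol
were known in order two \cite[\S2.2]{CO}, in particular for Laplace--Beltrami
operators \cite{BO}, but their justification relies on the theory above or on
computation in coordinates. The first step of our uniqueness proof is a small
case of the affine invariant theory studied in \cite{FMP}. Deducing locality
from equivariance is a standard device; see for example \cite{Po}. Our version
follows the proof that contact vector fields form a perfect Lie algebra, due to
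Omori \cite{Om} for compact supports and extended in \cite[\S4]{FHJV}. No
result of \cite{CO} is used in the proofs.

Section~\ref{Results} contains the definitions and statements. The subsymbol is
constructed in Section~\ref{Exist}. After some local preparations in
Section~\ref{Local}, its uniqueness is proved in Section~\ref{Unique}.
Section~\ref{Filt} treats the fine filtration, and Section~\ref{Formulas}
derives explicit formulas.

\section{Main results}\label{Results}

Let $M$ be a manifold of dimension $m=2\ell+1$ with a contact distribution
$\Xi$, not necessarily coorientable. Throughout the paper,
\[
 n:=\ell+1 .
\]
A \emph{contact form} is a locally defined $1$-form $\theta$ with kernel $\Xi$.
It determines the positive density $\omega=|\theta\wedge(d\theta)^\ell|$, and
$\Div$ denotes the divergence with respect to $\omega$. Vector fields and
curves tangent to $\Xi$ are called \emph{tangential}. We write $L(X)$ for the
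Lie derivative.

Let $\K(M)$ be the Lie algebra of vector fields preserving $\Xi$. Its elements
satisfy $L(X)\theta=\frac1n\Div(X)\theta$. Every section $\varphi$ of $TM/\Xi$
is the class of a unique contact vector field $X_\varphi$, which depends
locally on its \emph{Hamiltonian} $\varphi$. In particular, contact vector
fields may be cut off by cutting off their Hamiltonians. For any vector field
$Z$, let $\pi Z$ be the contact vector field congruent to $Z$ modulo $\Xi$.

\subsection{Definitions}

We keep the notation of \cite{CO}. Fix $\lambda,\mu\in\bC$, put
$\delta:=\mu-\lambda$, and let $\F_\lambda$ be the space of complex tensor
densities of degree $\lambda$ on $M$.

\meno{\bf Definition.}
\begin{enumerate}
\item[(i)] $\D=\D_{\lambda,\mu}(M)$ is the space of differential operators
$\F_\lambda\to\F_\mu$, and $\D^k$ consists of those of order $\le k$. The
\emph{principal symbol} is the projection
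$\sigma^k:\D^k\to\Sy^k:=\D^k/\D^{k-1}$. We view symbols as functions on $T^*M$
with values in $\delta$-densities, polynomial of degree $k$ on the fibers. The
symbol of $\partial_{u_i}$ is $\xi_i$.

\item[(ii)] An operator has \emph{Heisenberg order} $\le d$ if it is locally a
sum of operators $T_c\circ L(Y_1)\circ\cdots\circ L(Y_t)$ with $T_c\in\D^c$,
the $Y_i$ tangential, and $2c+t\le d$. Such operators of order $\le k$ form
the space $\D^{k,d}$.

\item[(iii)] For $k\le d\le 2k$, the \emph{fine symbol} is the projection
\[
 \fs^{k,d}:\D^{k,d}\to\Sigma^{k,d}:=\D^{k,d}/(\D^{k-1,d}+\D^{k,d-1}).
\]
\end{enumerate}

All these spaces are $\K(M)$-modules. The top fine symbol is the restriction of
the principal symbol to the annihilator of $\Xi$ (see Section~\ref{Darboux}):
\[
 \fs^{j,2j}(T)(\theta)=\sigma^j(T)(\theta),\qquad T\in\D^j=\D^{j,2j}.
\]
Thus an element of $\Sigma^{j,2j}$ is a rule assigning to each contact form
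$\theta$ a $\delta$-density $a(\theta)$, subject to
\begin{equation}\label{homog}
 a(f\theta)=f^j a(\theta).
\end{equation}
Locally, $\Sigma^{j,2j}$ is the module $\F_{\delta-j/n}$.

\subsection{The subsymbol}

For $k\ge1$, set
\[
 \kappa:=k+\ell-n\delta,\qquad \eps:=1-\lambda-\mu .
\]

\begin{mainthm}\label{A}
If $\kappa\ne0$, there is exactly one $\K(M)$-equivariant linear map
\[
 \sus^k:\D^k\to\Sigma^{k-1,\,2(k-1)}
\]
which agrees with $\fs^{k-1,\,2(k-1)}$ on $\D^{k-1}$.
\end{mainthm}

In \cite{CO} this is stated for $\delta$ not contact-resonant, that is, for
$2n\delta\notin\{2,3,4,\dots\}$. That hypothesis implies $\kappa\neq0$ for all
$k\ge1$. It is also noted in \cite[\S7.4]{CO} that existence extends by
continuity to all $\kappa\ne0$. Our uniqueness statement is among all linear
maps: neither locality nor continuity is assumed.

When $\lambda=\mu$, the module $\Sigma^{1,2}$ consists of the contact
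Hamiltonians, so $\sus^2$ takes its values in the (complexified) contact vector
fields. We recover the following formula of \cite[\S2.2]{CO}.

\begin{mainthm}\label{B}
Let $\lambda=\mu$, let the $Y_i$ be tangential, let $f$ be a function, and put
\[
 T=L(X_{\varphi_1})L(X_{\varphi_2})+L(X_{\varphi_3})L(Y_1)+L(Y_2)L(Y_3)
   +L(X_{\varphi_4})+L(Y_4)+f .
\]
Then, with Hamiltonians regarded as densities of degree $-1/n$,
\[
 \sus^2(T)=\oh[X_{\varphi_1},X_{\varphi_2}]
 -\tfrac{\ell+1}{\ell+2}\bigl(\lambda-\oh\bigr)X_{L(Y_1)\varphi_3}
 +\oh\pi[Y_2,Y_3]+X_{\varphi_4}.
\]
\end{mainthm}

\subsection{The fine filtration}

Order the pairs $(k,d)$ lexicographically. The spaces
$\G_{k,d}:=\D^{k-1}+\D^{k,d}$ form a chain with successive quotients
$\Sigma^{k,d}$. The \emph{graded module} $\gr\W$ of a submodule $\W\subset\D$
is the direct sum of the images of the spaces $\W\cap\G_{k,d}$ in these
quotients.

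\begin{mainthm}\label{C}
For all $\lambda$ and $\mu$ and every integer $b\ge0$, there is exactly one
$\K(M)$-submodule $\D^{(b)}$ of $\D$ such that
\[
 \gr\D^{(b)}=\bigoplus_{2d-k\le b}\Sigma^{k,d}.
\]
These submodules form an increasing filtration of $\D$.
\end{mainthm}

This is proved in \cite{CO} for $\delta$ not contact-resonant.

\section{Construction of the subsymbol}\label{Exist}

Let $T\in\D^k$ have principal symbol $s$, and choose a contact form $\theta$.
The formal adjoint $T^*$ maps $\F_{1-\mu}$ to $\F_{1-\lambda}$, so
\[
 T^\theta:=(-1)^k\,\omega^{-\eps}\circ T^*\circ\omega^{\eps}
\]
maps $\F_\lambda$ to $\F_\mu$. It also has principal symbol $s$. The fiber
derivative of $s$ at $\theta$ is a vector field $V$ with values in
$\delta$-densities: for any function $h$,
\[
 V(h):=\frac{d}{d\tau}\Big|_{\tau=0}s(\theta+\tau\,dh)
      =\sigma^{k-1}\bigl([T,h]\bigr)(\theta).
\]
Define two $\delta$-densities by
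\[
 \sub_\theta(T):=\oh\,\sigma^{k-1}(T-T^\theta)(\theta),\qquad
 \dv_\theta(T):=\omega^\delta\Div(\omega^{-\delta}V).
\]

\begin{lemma}\label{change}
If $\theta'=f\theta$ and $h=\log|f|$, then
\begin{align*}
 \sub_{\theta'}(T)&=f^{k-1}\bigl(\sub_\theta(T)-\oh n\eps\,V(h)\bigr),\\
 \dv_{\theta'}(T)&=f^{k-1}\bigl(\dv_\theta(T)+\kappa\,V(h)\bigr).
\end{align*}
\end{lemma}

\begin{proof}
We have $\omega'=e^{nh}\omega$. Hence, modulo $\D^{k-2}$,
\[
 T^{\theta'}=e^{-n\eps h}\circ T^\theta\circ e^{n\eps h}
 \equiv T^\theta+n\eps\,[T,h].
\]
The first formula follows, since $\sigma^{k-1}$ is homogeneous of degree $k-1$.

For the second, put $Z=\omega^{-\delta}V$. As $V'=f^{k-1}V$, we have
$Z'=f^{k-1}e^{-n\delta h}Z$. Therefore
\[
 \Div'(Z')=\Div(Z')+nZ'(h)
 =f^{k-1}e^{-n\delta h}\bigl(\Div(Z)+(k-1-n\delta+n)Z(h)\bigr).
\]
Now multiply by $\omega'^{\,\delta}=e^{n\delta h}\omega^\delta$.
\end{proof}

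\begin{proof}[Proof of existence in Theorem~\ref{A}]
Set
\begin{equation}\label{def}
 \sus^k(T)(\theta):=\sub_\theta(T)+\frac{n\eps}{2\kappa}\,\dv_\theta(T).
\end{equation}
By Lemma~\ref{change}, this satisfies \eqref{homog} with $j=k-1$, so it is a
globally defined element of $\Sigma^{k-1,\,2(k-1)}$. It is given by a
differential operator in $T$ which commutes with local contact diffeomorphisms,
because the construction uses only $\Xi$. Differentiating along local flows
gives $\K(M)$-equivariance. Finally, if $T\in\D^{k-1}$ then $V=0$ and
$\sigma^{k-1}(T^\theta)=-\sigma^{k-1}(T)$, so that
$\sus^k(T)(\theta)=\sigma^{k-1}(T)(\theta)$.
\end{proof}

\noindent{\bf Remark.}
If $\kappa=0$, Lemma~\ref{change} shows that $\dv_\theta$ is itself a non-zero
equivariant map vanishing on $\D^{k-1}$. A subsymbol then cannot be unique, so
the hypothesis of Theorem~\ref{A} is sharp.

\section{The Euclidean contact structure}\label{Local}

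\subsection{Darboux coordinates}\label{Darboux}

Near any point there are coordinates $u=(w,z)$, with $w=(x,y)\in\bR^{2\ell}$,
in which
\[
 \theta=dz+\oh\Omega(w,dw),\qquad
 \Omega(w,w')=\textstyle\sum_i(x_iy_i'-y_ix_i').
\]
We trivialize densities by $\omega$, which is constant in these coordinates.
The fields $Y_v=\partial_v+\oh\Omega(v,w)\pz$, $v\in\bR^{2\ell}$, span $\Xi$.
They commute with $\pz$, and their brackets are constant multiples of $\pz$.
For a multi-index $I$, let $Y^I$ be the symmetrized product of the $Y_v$
corresponding to $\partial_w^I$. Every operator has a unique expansion
\begin{equation}\label{basis}
 T=\sum T_{c,I}\,\pz^cY^I .
\end{equation}
Reordering products shows that its order is the largest $c+|I|$ occurring here,
and that its Heisenberg order is the largest $2c+|I|$. Write $\zeta$,
$\alpha_v$, and $\alpha^I$ for the symbols of $\pz$, $Y_v$, and $Y^I$. Then
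$\Sigma^{k,d}$ has the local basis $\zeta^c\alpha^I$ with $c=d-k$ and
$|I|=2k-d$, and $\Sy^k$ has the union of these bases over $d$. Note that
$\zeta(\theta)=1$ and $\alpha_v(\theta)=0$.

We will use the following contact vector fields.
\begin{itemize}
\item The \emph{translations} $\pz$ and $\partial_v-\oh\Omega(v,w)\pz$. Their
flows act transitively and preserve $\theta$, $\pz$, and each $Y_v$.
\item The algebra $\dsp$, acting linearly on $w$. It preserves $\theta$ and
$\zeta$, and acts on the span of the $\alpha^I$ with $|I|=t$ as on the
irreducible module $\Sym^t\bC^{2\ell}$.
\item The \emph{Euler field} $E=\sum_i w_i\partial_{w_i}+2z\pz$, of divergence
$2n$. It acts on $\zeta^c\alpha^I$, and on $\pz^cY^I$, by the scalar
$2n\delta-2c-|I|$.
\end{itemize}

\subsection{Two lemmas}

The following standard facts let us dispense with any continuity hypothesis.

\begin{lemma}\label{Euler}
Give the coordinates $u_j$ positive integer weights $a_j$, put
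$N=\sum a_ju_j\partial_{u_j}$, and let $r$ be an integer. If the Taylor series
of a smooth germ $g$ at $0$ has no term of weight $r$, then $g=(N-r)h$ for some
smooth germ $h$.
\end{lemma}

\begin{proof}
Terms of weight less than $r$ can be treated one at a time, so assume that all
terms have weight greater than $r$. Put $g_\tau(u)=g(\tau^{a_1}u_1,\dots,
\tau^{a_m}u_m)$. By Taylor's formula, $\tau^{-r-1}g_\tau(u)$ is smooth in
$(\tau,u)$. Hence $h=\int_0^1\tau^{-r-1}g_\tau\,d\tau$ is smooth, and
$(N-r)h=\int_0^1\partial_\tau(\tau^{-r}g_\tau)\,d\tau=g$.
\end{proof}

\begin{lemma}\label{locality}
Let $\Phi$ be a $\K(M)$-equivariant linear map from $\Sy^k$ or $\Sigma^{k,d}$
to the sections of a contact-invariant subquotient of the bundle of operators
of order $\le k$. If $s$ vanishes near a point $p$, then $\Phi(s)(p)=0$.
\end{lemma}

\begin{proof}
Suppose first that $n\delta\ne n+k$. It is enough to write $s$ as a finite sum
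$\sum L(X_j)s_j$ with the $X_j\in\K(M)$ vanishing near $p$, since then
$\Phi(s)=\sum L(X_j)\Phi(s_j)$.

Every open cover of an $m$-manifold has an open refinement consisting of $m+1$
families of pairwise disjoint sets \cite{Os}. By a finite partition of unity,
we may therefore assume that the support $C$ of $s$ lies in a disjoint union
$U$ of Darboux charts. We compute in all of these charts at once, modulo finite
sums of terms $L(X)s'$ with $X$ a contact vector field on $U$ and $s'$
supported in $C$. It suffices to show that $s\equiv0$, because each $X$ may be
cut off away from $C$.

Let $g$ be a function supported in $C$, and let $e=\zeta^c\alpha^I$. The
translations give $(\pz g)e\equiv0$ for all such $g$, and then
$(\partial_vg)e\equiv0$. Thus $\Div(gX)e\equiv0$ for every vector field $X$,
and for contact $X$ we obtain
\[
 0\equiv L(X)(ge)\equiv g\bigl(L(X)-\Div X\bigr)e .
\]
For $t>0$ we have $\dsp\cdot\Sym^t\bC^{2\ell}=\Sym^t\bC^{2\ell}$, so taking
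$X\in\dsp$ gives $ge\equiv0$ whenever $I\ne0$. For $e=\zeta^k$, taking $X=E$
gives $2(n\delta-k-n)ge\equiv0$. Hence $s\equiv0$.

Now suppose that $n\delta=n+k$. Center a chart at $p$, and cut $E$ off to a
field $X$ supported where $s$ vanishes. Then $L(X)\Phi(s)=\Phi(L(X)s)=0$. The
eigenvalues of $E$ on the fiber at $p$ have the form $2n\delta-j$ with
$0\le j\le 2k$. None of them is zero, so $\Phi(s)(p)=0$.
\end{proof}

\section{Uniqueness of the subsymbol}\label{Unique}

The difference of two maps as in Theorem~\ref{A} is an equivariant map
$\Phi:\Sy^k\to\Sigma^{k-1,\,2(k-1)}$. Center a Darboux chart at an arbitrary
point. By Lemma~\ref{locality}, $\phi(s):=\Phi(s)(\theta)(0)$ is a linear
functional on germs of symbols at $0$, and we must show that it is zero. For a
contact vector field $X$ vanishing at $0$, equivariance gives
\begin{equation}\label{equiv}
 \phi\bigl(L(X)s\bigr)=\bigl(\delta-\tfrac{k-1}{n}\bigr)\Div(X)(0)\,\phi(s).
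\end{equation}
Here we write symbols in terms of $\zeta$ and the symbols $\xi_i$ of the
$\partial_{w_i}$.

Take first $X=E$ and $s=g\,\xi^I\zeta^{k-|I|}$. Then \eqref{equiv} says that
$\phi$ annihilates $(Eg-(2-|I|)g)\,\xi^I\zeta^{k-|I|}$. By Lemma~\ref{Euler},
$\phi$ is therefore determined by its values on
\[
 z\zeta^k,\qquad w_i\xi_j\zeta^{k-1},\qquad w_iw_j\zeta^k,\qquad
 \xi_i\xi_j\zeta^{k-2},
\]
the last family being absent if $k=1$.

Next take $X\in\dsp$. The last two families span copies of
$\Sym^2\bC^{2\ell}$, which has no non-zero invariant functional, so $\phi$
vanishes on them. On the second family the only invariant functionals are the
multiples of the trace. Two constants remain:
\[
 \phi(z\zeta^k)=a,\qquad \phi(w_i\xi_j\zeta^{k-1})=q\,\delta_{ij}.
\]

Finally, put $R=z\pz+\sum_iw_i\partial_{w_i}$. The contact vector fields with
Hamiltonians $z^2$ and $x_1z$ are $zR$ and $\oh x_1R+z\partial_{y_1}$. Their
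divergences are $2nz$ and $nx_1$, so for both of them the right side of
\eqref{equiv} is zero. The Leibniz rule gives
\begin{align*}
 L(zR)\,\zeta^k
  &=2(n\delta-k)\,z\zeta^k-k\textstyle\sum_iw_i\xi_i\zeta^{k-1},\\
 L(\oh x_1R+z\partial_{y_1})\,(y_1\zeta^k)
  &=z\zeta^k-k\,y_1\xi_{y_1}\zeta^{k-1}
    +\bigl(n\delta-\tfrac{k-1}2\bigr)x_1y_1\zeta^k .
\end{align*}
Applying $\phi$, we find
\[
 (n\delta-k)\,a=\ell kq,\qquad a=kq .
\]
(If $\ell=0$, both $q$ and the second equation are absent, and the first reads
$(\delta-k)a=0$.) Hence $\kappa a=0$, so $a=q=0$ and $\phi=0$. This completes
the proof of Theorem~\ref{A}. \qed

\section{The fine filtration}\label{Filt}

\subsection{Existence}

If $\ell=0$, put $\D^{(b)}:=\D^{\lfloor b/3\rfloor}$. Otherwise we make the
following definition.

\meno{\bf Definition.}
An operator $T$ lies in $\D^{(b)}$ if $(Tg)(p)=0$ for every point $p$ and every
density $g$ such that $g(\gamma(\tau))=O(\tau^{b+1})$ along all tangential
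curves $\gamma$ with $\gamma(0)=p$.

\begin{prop}\label{weights}
In any Darboux chart, $\D^{(b)}$ is defined by the vanishing of the
coefficients $T_{c,I}$ in \eqref{basis} with $3c+|I|>b$.
\end{prop}

\begin{proof}
We may assume that $\ell\ge1$ and, after a translation, that $p=0$. The
integral curve of $Y_v$ through $0$ is $\tau\mapsto(\tau v,0)$, so $Y_v^t$ and
$\partial_v^t$ agree at $0$. By polarization,
\[
 (Tg)(0)=\sum T_{c,I}(0)\,(\pz^c\partial_w^Ig)(0).
\]
Give $w$ weight $1$ and $z$ weight $3$. It remains to show that $g$ is
$O(\tau^{b+1})$ along all tangential curves through $0$ if and only if its
Taylor series has no term of weight $\le b$.

On such a curve $w=\tau v+O(\tau^2)$ for some $v$, so
$\dot z=-\oh\Omega(w,\dot w)=O(\tau^2)$ and $z=O(\tau^3)$. This proves one
implication. Conversely, let $g_j$ be the non-zero part of lowest weight $j$ in
the Taylor series of $g$. Along the tangential curve
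\[
 w=\tau v+\tau^2v',\qquad z=-\tfrac16\Omega(v,v')\,\tau^3,
\]
we have $g=\tau^jg_j\bigl(v,-\tfrac16\Omega(v,v')\bigr)+O(\tau^{j+1})$. The
argument of $g_j$ can be any point with $v\ne0$, so the leading coefficient is
non-zero for some $v$ and $v'$.
\end{proof}

Thus $\D^{(b)}$ is the space of sections of a vector bundle. By its definition
it is preserved by local contact diffeomorphisms, and hence by $\K(M)$. It
increases with $b$, and $\D^k\subset\D^{(3k)}$. Since $c=d-k$ and $|I|=2k-d$
give $3c+|I|=2d-k$, its graded module is the one in Theorem~\ref{C}.

\subsection{Uniqueness}

Let $\W$ be a submodule with the same graded module. We prove by induction on
$(k,d)$ that $\W\cap\G_{k,d}=\D^{(b)}\cap\G_{k,d}$. If $2d-k>b$, neither side
grows at this step. Suppose that $2d-k\le b$. Lifting a fine symbol to
$\W\cap\G_{k,d}$ and reducing modulo $\D^{(b)}$ gives an equivariant map
\[
 \Psi:\Sigma^{k,d}\to\D^k/(\D^k\cap\D^{(b)}),
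\]
well defined by the inductive hypothesis. It suffices to prove that $\Psi=0$.
For then $\W\cap\G_{k,d}$ is contained in $\D^{(b)}\cap\G_{k,d}$, and the two
spaces have the same image in $\Sigma^{k,d}$ and the same intersection with the
preceding term of the chain.

Center a Darboux chart at an arbitrary point. By Lemma~\ref{locality},
$\Psi(s)(0)$ depends only on the germ of $s$. Put $c=d-k$ and $t=2k-d$. The
powers $\alpha_v^t$ span $\Sym^t\bC^{2\ell}$, so we need only consider
$s=g\,\zeta^c\alpha_v^t$. If $t>0$, a linear symplectic change of coordinates
allows us to assume that $\partial_v=\partial_{x_1}$.

Consider the contact vector field
\[
 H=\textstyle\sum_i(x_i\partial_{x_i}+2y_i\partial_{y_i})+3z\pz .
\]
It acts on $\zeta^c\alpha_v^t$ by the scalar $3n\delta-(3c+t)$, where
$3c+t\le b$. The fiber at $0$ of the target of $\Psi$ has a basis of monomials
$\pz^{c'}\partial_w^{I}$ with $3c'+|I|>b$, and $H$ acts on each of them by a
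scalar $3n\delta-r'$ with $r'\ge3c'+|I|>b$. By equivariance, the corresponding
component of $\Psi(\,\cdot\,)(0)$ annihilates
\[
 (Hh-rh)\,\zeta^c\alpha_v^t,\qquad r:=3c+t-r'<0,
\]
for every germ $h$. As $r$ is negative, Lemma~\ref{Euler} shows that every germ
$g$ has the form $Hh-rh$. Hence $\Psi=0$, and Theorem~\ref{C} is proved. \qed

\section{Explicit formulas}\label{Formulas}

\subsection{The subsymbol in Darboux coordinates}

Write $T$ with all derivatives $\partial_{u_i}$ on the right, let $s_j$ be the
symbol of its part of order $j$, and put
$\Delta=\sum_i\partial_{u_i}\partial_{\xi_i}$, the sum being over all $m$
coordinates. Integration by parts gives
$\sub_\theta(T)=(s_{k-1}-\oh\Delta s_k)(\theta)$. Since the matrix
$\partial_{u_i}\theta_j$ is skew-symmetric, $\dv_\theta(T)=(\Delta
s_k)(\theta)$. Thus \eqref{def} becomes
\[
 \sus^k(T)(\theta)=\Bigl(s_{k-1}-\frac{k-1+2n\lambda}{2\kappa}\,
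 \Delta s_k\Bigr)(\theta),
\]
in agreement with \cite[\S7.4]{CO}.

\subsection{Proof of Theorem~\ref{B}}

Here $\delta=0$, $\kappa=n+1$, and $\eps=1-2\lambda$. Let $X$ and $Y$ be any
vector fields, put $\varphi=\theta(X)$ and $\psi=\theta(Y)$, and take
$T=L(X)L(Y)$. The adjoint of the Lie derivative on $\F_\lambda$ is minus the
Lie derivative on $\F_{1-\lambda}$, so
\[
 T^\theta=\bigl(L(Y)+\eps\Div Y\bigr)\bigl(L(X)+\eps\Div X\bigr).
\]
Also $V=\varphi Y+\psi X$. With $\rho:=\varphi\Div Y+\psi\Div X$, we obtain
\[
 \sub_\theta(T)=\oh\theta\bigl([X,Y]\bigr)-\oh\eps\rho,\qquad
 \dv_\theta(T)=X(\psi)+Y(\varphi)+\rho .
\]
On densities of degree $-1/n$ we have $L(X)\psi=X(\psi)-\frac1n\psi\Div X$.
Therefore \eqref{def} gives
\[
 \sus^2\bigl(L(X)L(Y)\bigr)(\theta)=\oh\theta\bigl([X,Y]\bigr)
 -\tfrac{n}{n+1}\bigl(\lambda-\oh\bigr)\bigl(L(X)\psi+L(Y)\varphi\bigr).
\]
If $X$ is contact, then $L(X)\psi=\theta([X,Y])$. So if both fields are
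contact, the last term vanishes by skew-symmetry. If $X$ is contact and $Y$ is
tangential, then $\psi=0$ and $\theta([X,Y])=0$. If both are tangential, then
$\varphi=\psi=0$. These three cases give the first three terms of
Theorem~\ref{B}. The fourth comes from $\sus^2(L(Z))=\pi Z$ and
$\sus^2(f)=0$. \qed

\end{document}
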